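\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the product theorem]{Growth in permutation groups: a short proof of Helfgott's product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helfgott has shown that a large generating set of a $3$-transitive permutation group either grows, or has a diameter controlled by that of a smaller transitive group. We give a short, self-contained proof of this theorem at full strength. The longest part of the original proof, the construction of a transitive group with few generators, is replaced by the computation of one expected value. The structure theorems on permutation groups that it quotes are replaced by a comparison of the orbits of a $2$-group and a $3$-group.
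\end{abstract}

\maketitle

\section{Introduction}

The model for all product theorems is Helfgott's result on $\SL_2(\mathbb{Z}/p\mathbb{Z})$ \cite{Hel08}: a generating set $A$ satisfies $|A^3|\geq |A|^{1+\delta}$, unless a bounded power of $A$ is already the whole group. Here $A^k$ is the set of products of $k$ elements of $A$. By iteration, such a theorem bounds the diameter of the Cayley graph $\Gamma(G,A)$, and thus also
\[\diam G=\max_{\langle A\rangle=G}\diam\Gamma(G,A).\]

The same statement holds in finite simple groups of Lie type and bounded rank \cite{BGT}, \cite{PS}. It fails in $\Alt(n)$, by examples of Pyber and Spiga (see \cite[\S 1]{Hel18}), and the quasipolynomial bound on $\diam\Alt(n)$ due to Helfgott and Seress \cite{HS} was obtained without a product theorem. Helfgott later found the following substitute, which is our subject.

\begin{thm}[{\cite[Thm.~1.4]{Hel18}}]\label{thm:main}
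There are absolute constants $C,c>0$ with the following property. Suppose that $A\subset\Sym(n)$ generates a $3$-transitive group, that $1\in A=A^{-1}$, and that $|A|\geq n^{C(\log n)^2}$. Then either
\begin{equation}\label{eq:growth}
|A^{n^C}|\geq |A|^{1+c\frac{\log\log|A|}{(\log n)^2\log\log n}},
\end{equation}
or
\begin{equation}\label{eq:descent}
\diam\Gamma(\langle A\rangle,A)\leq n^C\diam G
\end{equation}
for some transitive group $G$ of degree $n'\leq n$ such that $n'\leq e^{-1/10}n$ or $G\not\cong\Alt(n'),\Sym(n')$.
\end{thm}

We shall prove it with $n^{13}$ in place of $n^C$ in both conclusions. From group theory we assume only Sylow's theorems, the Frattini argument and the simplicity of $\Alt(n)$.

Theorem \ref{thm:main} yields a quasipolynomial diameter bound \cite[\S 4, \S 6]{Hel18}, and it is the basis of Dona's work towards a bound free of the classification of finite simple groups \cite{Don}. Recently Buci\'c, He and Ku\v{c}er\'ak have obtained $\diam\Alt(n)\leq n^{O(1)}$. Together with Pyber's bound on the order of $2$-transitive groups \cite{Pyb}, that much stronger result implies Theorem \ref{thm:main}. We make no use of it. We know it only through its statement in \cite[Thm.~A.17]{XR}, and so the comparisons below are with \cite{Hel18} alone.

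{\em Overall idea.} The plan is that of \cite{Hel18}, which draws on \cite{HS}, \cite{Bab} and \cite{Pyb}. We fix points one at a time, for as long as the stabilizer in $A^4$ has a very long orbit. This gives a set $\Sigma$, and a set $U$ of short words permuting $\Sigma$ in many ways. The group $\langle U\rangle$ has a long orbit $O$. If it does not act on $O$ as a large alternating or symmetric group, we find an element of small support, and (\ref{eq:descent}) follows. If it does, we count the short words fixing $\Sigma$ pointwise. Slow growth forces them to be few, while conjugation by $U$ shows that they are many.

The plan has two difficult steps, and it is these that we treat differently.

First, the conjugation argument needs $O(\log\log n)$ short words that fix $\Sigma$ pointwise and generate a group transitive on $O$. In \cite[\S 2.4, \S 3]{Hel18} they are conjugates of a specially built element. They are found using random walks on quadruples, variance estimates for joins of partitions, and an iteration in several regimes. We pass to a normal closure, so that conjugates are no longer needed. We then show that one more generator squares the normalized number of orbits (\S\ref{sec:few}).

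Second, the element of small support comes in \cite{Hel18} from two quoted theorems: Liebeck's description of the subgroups of small index in a symmetric group, and Wielandt's theorem on alternating sections \cite[Thms.~5.2B and 5.5A]{DM}. We use neither, and exhibit the element directly as a commutator (\S\ref{sec:wielandt}).

The three lemmas of \S\ref{sec:tools} are known. We prove them in full all the same.

{\em Notation.} Throughout, $\Omega$ is a set of $n$ points, and $n$ exceeds a sufficiently large absolute constant. This is harmless, since for bounded $n$ the hypothesis on $|A|$ cannot hold once $C$ is large. Permutations act on the right, $[g,h]=g^{-1}h^{-1}gh$, and $\supp g$ is the set of points moved by $g$. We call $g\in\Sym(\Omega)$ {\em small} if
\[0<|\supp g|\leq n/10.\]
Thus a permutation with at least $0.9n$ fixed points is either small or trivial. A set $S\subset\Sym(\Omega)$ is {\em symmetric} if $1\in S=S^{-1}$. Its {\em orbits} are the sets $x^S=\{x^s:s\in S\}$. We write $O^{(2)}$ for the set of ordered pairs of distinct points of $O$. The constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute and do not depend on $C$.

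\section{Toolbox}\label{sec:tools}

\subsection{Random walks on pairs}

As in \cite{BBS}, \cite{HS} and \cite{Hel18}, short random words will stand in for uniformly random group elements. We need to control only their action on pairs.

\begin{lem}\label{lem:walk}
Let $S\subset\Sym(\Omega)$ be symmetric, and let $\langle S\rangle$ act $2$-transitively on an orbit $O$ of size $q\geq2$. There is a random element $g$ of $S^{n^7}$ such that, for all $p,p'\in O^{(2)}$,
\[\frac{1-n^{-2}}{q(q-1)}\leq\Prob(p^g=p')\leq\frac{1+n^{-2}}{q(q-1)}.\]
In particular, $\Prob(x^g=y)\leq(1+n^{-2})/q$ for all $x,y\in O$.
\end{lem}

\begin{proof}
Put $v=q(q-1)$. The graph on $O^{(2)}$ with edges $\{p,p^s\}$, $s\in S$, is connected. Let $s_1,\dotsc,s_{v-1}\in S$ label the edges of a spanning tree. Consider the walk whose step is $1$ with probability $1/2$, and is otherwise drawn uniformly from the list $s_1^{\pm1},\dotsc,s_{v-1}^{\pm1}$. Its transition matrix $T$ is symmetric and positive semidefinite.

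Let $f:O^{(2)}\to\mathbb{R}$ satisfy $\sum f=0$ and $\sum f^2=1$. Some two values of $f$ differ by at least $v^{-1/2}$. Applying Cauchy--Schwarz along the path joining them in the tree, we get
\[\langle(I-T)f,f\rangle=\frac{1}{4(v-1)}\sum_{i,p}\bigl(f(p)-f(p^{s_i})\bigr)^2\geq\frac1{4v^3}\geq\frac1{4n^6}.\]
Hence each entry of $T^{n^7}$ differs from $1/v$ by at most $e^{-n/4}\leq n^{-2}/v$. Let $g$ be the product of $n^7$ independent steps.
\end{proof}

\subsection{From small support to small diameter}

The next lemma is due to Babai, Beals and Seress \cite{BBS}. The count of overlaps in its proof goes back to Bochert.

\begin{lem}\label{lem:small}
Let $A\subset\Sym(\Omega)$ be symmetric, with $\langle A\rangle$ $3$-transitive. If $A^\ell$ contains a small element, then $\diam\Gamma(\langle A\rangle,A)\leq n^{11}\ell$.
\end{lem}

\begin{proof}
Let $g\in A^\ell$ be small, with support $Y$ of size $s$. Fix $x\in Y$ and put $y=x^g$. Take $\sigma\in A^{n^7}$ at random as in Lemma \ref{lem:walk}, and set
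\[h=\sigma g\sigma^{-1},\qquad J=Y\cap\supp h=\{z\in Y:z^\sigma\in Y\}.\]
Let $E$ be the event that $x^\sigma\in Y$ and $y^\sigma\notin Y$. For each $z\in Y\setminus\{x\}$,
\[\Prob(z\in J\mid E)\leq\frac{\Prob(x^\sigma,z^\sigma\in Y)}{\Prob(E)}\leq\frac{1+n^{-2}}{1-n^{-2}}\cdot\frac{s(s-1)}{s(n-s)}\leq\frac{5s}{3n}.\]
So we can choose $\sigma$ such that $E$ holds and $|J|\leq1+5s^2/(3n)$. By $E$, the element $g$ does not preserve $\supp h$, and hence $[g,h]\neq1$. On the other hand, $g^{-1}h^{-1}$ and $h^{-1}g^{-1}$ agree outside $J\cup J^g\cup J^h$. Therefore
\[0<|\supp[g,h]|\leq3+5s^2/n\leq3+s/2.\]

In particular $[g,h]$ is small, and we may repeat the step with it in place of $g$. After $\lceil\log_2n\rceil$ steps the support has at most $6$ points, and after one more it has at most $3$. Being even and non-trivial, the last commutator is a $3$-cycle. Each step turns a length $\ell$ into at most $4\ell+4n^7$, so this $3$-cycle has length $O(n^9\ell)$.

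By $3$-transitivity, its conjugates under $A^{n^3}$ include all $3$-cycles. Every even permutation is a product of at most $n$ of these. If $\langle A\rangle\neq\Alt(\Omega)$, one odd element of $A$ takes us to the other coset. The diameter is thus $O(n^{10}\ell)$.
\end{proof}

\subsection{Sets without long orbits}

We shall use Babai's splitting argument \cite{Bab}, in the form that Helfgott gave it \cite[Cor.~2.11]{Hel18}. From now on,
\[r=\lceil500\log n\rceil.\]

\begin{lem}\label{lem:split}
Let $S$ and $O$ be as in Lemma \ref{lem:walk}, with $|O|>e^{-1/10}n$. Let $B\subset S$ be symmetric. Assume that $B^2$ has no small element and no orbit of size $\geq0.9n$. Then
\[|S^{n^8}|\geq|B|^{1+1/r}.\]
\end{lem}

\begin{proof}
Let $Z=\{(x,y)\in O^{(2)}:y\in x^{B^2}\}$. The density of $Z$ in $O^{(2)}$ is at most $0.9e^{1/10}<0.995$. Take $g_1,\dotsc,g_r$ independently as in Lemma \ref{lem:walk}. A given pair is sent into $Z$ by all of them with probability at most $0.996^r\leq n^{-2}$. We can therefore choose the $g_i$ so that this happens for no pair in $O^{(2)}$. Then any element lying in all of the sets $g_iB^2g_i^{-1}$ fixes $O$ pointwise.

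Put $B_0=B$ and $B_i=g_iBg_i^{-1}$, and define a map on $B_0\times\dotsb\times B_r$ by
\[(b_0,\dotsc,b_r)\mapsto(b_0^{-1}b_1,\dotsc,b_0^{-1}b_r).\]
If $(b_i)$ and $(b_i')$ have the same image, then $w=b_i'b_i^{-1}$ does not depend on $i$. So $w$ lies in $B^2$ and fixes $O$ pointwise. As it is not small, $w=1$. The map is thus injective, and its $r$ coordinates lie in $S^{n^8}$. Hence $|B|^{r+1}\leq|S^{n^8}|^r$.
\end{proof}

\section{Reaching transitivity with few generators}\label{sec:few}

Suppose that a group has $s$ orbits on a set of $q$ points. We measure its distance from transitivity by $(s-1)/(q-1)$. Adding a random generator will turn out to square this quantity.

\begin{prop}\label{prop:few}
Let $S$ and $O$ be as in Lemma \ref{lem:walk}, and let $d=1+\lceil\log_2\log_2n\rceil$. There are $h_1,\dotsc,h_d\in S^{n^7}$ that generate a group transitive on $O$.
\end{prop}

\begin{proof}
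Let $g$ be random as in Lemma \ref{lem:walk}. Let $M\leq\langle S\rangle$ have orbits $O_1,\dotsc,O_s$ on $O$, of sizes $a_1,\dotsc,a_s$. Write $s'$ for the number of orbits of $\langle M,g\rangle$ on $O$, and put
\[W=\sum_{i,j}\frac{|O_i^g\cap O_j|^2}{a_ia_j}.\]
Let $Y\subset O$ be an orbit of $\langle M,g\rangle$. Summing over the $i,j$ with $O_i,O_j\subset Y$, we have $\sum|O_i^g\cap O_j|=|Y|$ and $\sum a_ia_j=|Y|^2$. By Cauchy--Schwarz, these terms contribute at least $1$ to $W$. Thus $s'\leq W$.

Now $|O_i^g\cap O_j|^2$ counts the pairs in $O_i\times O_i$ that $g$ sends into $O_j\times O_j$. Treating diagonal and off-diagonal pairs separately, we obtain
\[\frac{\mathbb{E}(W)}{1+n^{-2}}\leq\sum_{i,j}\left(\frac1q+\frac{(a_i-1)(a_j-1)}{q(q-1)}\right)=\frac{s^2}{q}+\frac{(q-s)^2}{q(q-1)}=1+\frac{(s-1)^2}{q-1}.\]
The right side is at most $q$, and $q/n^2<1/(q-1)$. Hence some $g$ satisfies $(s'-1)(q-1)<(s-1)^2+1$. Both sides are integers, and so
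\begin{equation}\label{eq:square}
\frac{s'-1}{q-1}\leq\left(\frac{s-1}{q-1}\right)^2.
\end{equation}

The expected number of fixed points of $g$ in $O$ is less than $2$, so some $h_1\in S^{n^7}$ has at most one. For $M=\langle h_1\rangle$ we then have $(s-1)/(q-1)\leq1/2$. Adjoin $h_2,\dotsc,h_d$ in turn, using (\ref{eq:square}). The ratio falls to at most $2^{-2^{d-1}}\leq1/n$, which forces $s=1$.
\end{proof}

The quantity $q(W-1)$ is Pearson's $\chi^2$ statistic for the table $(|O_i^g\cap O_j|)_{i,j}$. Its mean under a uniformly random permutation is classical. What matters for us is that this mean depends only on the action on pairs.

\section{Wielandt revisited}\label{sec:wielandt}

The following statement is a consequence of the theorems of Liebeck and Wielandt mentioned in the introduction. We prove it directly. Passing to the normalizer of a Sylow subgroup is an old device in the study of multiple transitivity. The final averaging, over a list of elements of which only $O(\log n)$ move any given point, follows Babai and Seress \cite{BS}. They use powers of one element, whereas we use commutators.

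\begin{prop}\label{prop:wielandt}
Let $H\leq\Sym(\Omega)$ preserve a set $\Sigma$ of size $m\geq200\log n$, and induce at least $0.9^mm!$ permutations on it. Then $H$ contains a small element.
\end{prop}

\begin{proof}
A bar will denote restriction to $\Sigma$. Choose disjoint triples $T_1,\dotsc,T_s$ in $\Sigma$, where $s=\lfloor m/3\rfloor$, and let $Q=\prod_i\Sym(T_i)\leq\Sym(\Sigma)$. Replacing $H$ by $\{h\in H:\bar h\in Q\}$, we may assume that
\[\bar H\leq Q,\qquad[Q:\bar H]\leq(10/9)^m.\]

Let $H_0\triangleleft H$ consist of the elements that are even on every $T_i$. Let $P$ be a Sylow $3$-subgroup of $H_0$, and $R$ a Sylow $2$-subgroup of the normalizer $N_H(P)$. Since $\bar H_0$ is a $3$-group, $\bar P=\bar H_0$. The Frattini argument gives $H=H_0N_H(P)$. As $H/H_0$ is a $2$-group, it follows that $H=H_0R$. Thus $|\bar H|=|\bar P||\bar R|$.

For $0\leq i\leq s$, define
\begin{align*}
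R_i&=\{t\in R:t\text{ fixes }T_1\cup\dotsb\cup T_i\text{ pointwise}\},\\
V_i&=\{v\in\bar P:\supp v\subset T_1\cup\dotsb\cup T_i\},\\
P_i&=\{g\in P:g\text{ commutes with every element of }R_i\}.
\end{align*}
The groups $R_i$ decrease with $i$, while the $V_i$ and $P_i$ increase. Restriction to $T_i$ shows that $[R_{i-1}:R_i]\in\{1,2\}$ and $[V_i:V_{i-1}]\in\{1,3\}$. The product of all these indices is $|\bar R||\bar P|=|\bar H|$, whereas $|Q|=6^s$. Call $i\geq1$ {\em good} if both of its indices exceed $1$. Every other $i$ contributes a factor of at least $2$ to $[Q:\bar H]$. The number of good $i$ is therefore at least
\[s-m\log_2(10/9)\geq m/6.\]

Let $i$ be good, and take $v\in V_i\setminus V_{i-1}$. It commutes with $\bar R_i$, since the supports are disjoint. So the $2$-group $R_i$ acts by conjugation on $\{g\in P:\bar g=v\}$. This set has odd size, and hence contains a fixed point $g_i\in P_i$. Put
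\[c_i=[g_i,t],\qquad\text{where }t\in R_{i-1}\setminus R_i.\]
The choice of $t$ does not affect $c_i$, because the possible $t$ form a single coset of $R_i$, and $R_i$ centralizes $g_i$. On $T_i$, the element $g_i$ is a $3$-cycle and $t$ is a transposition. Thus $c_i\neq1$.

Now fix $x\in\Omega$. We claim that $c_i$ fixes $x$ whenever
\begin{equation}\label{eq:stall}
x^{R_{i-1}}=x^{R_i}\qquad\text{and}\qquad x^{P_{i-1}}=x^{P_i}.
\end{equation}
By the first equality, we can choose $t$ so that it fixes $x$. As $t$ commutes with $P_{i-1}$, it then fixes every point of $x^{P_{i-1}}=x^{P_i}$. This set is preserved by $g_i$, so $[g_i,t]$ is trivial on it, as claimed.

The orbits $x^{R_i}$ are nested and their sizes are powers of $2$. The orbits $x^{P_i}$ are nested and their sizes are powers of $3$. Hence (\ref{eq:stall}) fails for at most $\log_2n+\log_3n\leq3\log n$ values of $i$. Summing over $x$, we find a good $i$ with
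\[|\supp c_i|\leq\frac{3n\log n}{m/6}\leq\frac n{10}.\qedhere\]
\end{proof}

\section{Main argument}

Let $A\subset\Sym(\Omega)$ be as in Theorem \ref{thm:main}, with $C\geq10^6$. If $A^{16n}$ contains a small element, then Lemma \ref{lem:small} gives (\ref{eq:descent}) with $G=\Sym(2)$. So we assume that
\begin{equation}\label{eq:nosmall}
A^{16n}\text{ contains no small element.}
\end{equation}
Put
\[L=\log|A|,\qquad K=|A^{n^{13}}|/|A|,\qquad\kappa=\log(nK).\]
Note that $C(\log n)^3\leq L\leq n^2$. We shall show that either (\ref{eq:descent}) holds or
\begin{equation}\label{eq:goal}
\kappa\gg\frac{L\log L}{(\log n)^2\log\log n}.
\end{equation}
This suffices. Indeed, the fraction in (\ref{eq:goal}) is at least $C\log n$. For $C$ large we get $\log K=\kappa-\log n\geq\kappa/2$, and (\ref{eq:growth}) follows.

\subsection{A long stabilizer chain}

We choose points $\alpha_1,\alpha_2,\dotsc$ of $\Omega$, writing $F_j$ for the pointwise stabilizer of $\{\alpha_1,\dotsc,\alpha_j\}$ in $\Sym(\Omega)$. For as long as possible, we take $\alpha_j$ such that
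\begin{equation}\label{eq:chain}
\bigl|\alpha_j^{A^4\cap F_{j-1}}\bigr|\geq0.9n.
\end{equation}
These points are distinct, so the process stops after $k$ steps, where $0\leq k\leq n$. Set
\[m=k-1,\qquad B=A^2\cap F_k,\qquad X_j=A^{n^{12}}\cap F_j.\]
Since the process has stopped, $B^2$ has no orbit of size $\geq0.9n$. By (\ref{eq:nosmall}), it has no small element.

Let $t_j$ be the number of images of the tuple $(\alpha_1,\dotsc,\alpha_j)$ under $A$, so that $t_0=1$ and $t_k\leq n^{k-j}t_j$. If $a,a'\in A$ agree on $\alpha_1,\dotsc,\alpha_k$, then $a'a^{-1}\in B$. Thus $|A|\leq t_k|B|$. Moreover, $X_jA$ contains $t_j$ disjoint translates of $X_j$, and so $t_j|X_j|\leq K|A|$. It follows that
\begin{equation}\label{eq:count}
|A|\leq n^k|B|,\qquad|X_j|\leq Kn^{k-j}|B|\quad(0\leq j\leq k).
\end{equation}

Lemma \ref{lem:split}, applied with $S=A^2$ and $O=\Omega$, gives $|B|^{1+1/r}\leq|X_0|$. By (\ref{eq:count}), we get $|B|\leq(Kn^k)^r$, and then
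\[L\leq(r+1)\log(Kn^k)\leq501(\log n)(\kappa+m\log n).\]
If $\kappa\geq m\log n$, then $\kappa\gg L/\log n$. This implies (\ref{eq:goal}), since $\log L\leq2\log n$. We may therefore assume that $\kappa<m\log n$, and so $m\geq L/(1002(\log n)^2)$. As $L\geq10^6(\log n)^3$, we deduce that
\begin{equation}\label{eq:m}
m\geq200\log n\qquad\text{and}\qquad m\geq L^{1/3}.
\end{equation}

Define
\[\Sigma=\{\alpha_1,\dotsc,\alpha_m\},\quad U=\{u\in A^{8n}:\Sigma^u=\Sigma\},\quad H=\langle U\rangle,\quad O=\alpha_k^H.\]
The set $U$ is symmetric and contains $A^4\cap F_m$. Hence $|O|\geq0.9n$, by (\ref{eq:chain}) with $j=k$. We claim that
\begin{equation}\label{eq:rich}
U\text{ induces at least }0.9^mm!\text{ permutations of }\Sigma.
\end{equation}
The argument is Pyber's \cite{Pyb}. For each $j\leq m$, let $s_j$ range over a set of at least $0.9n$ elements of $A^4\cap F_{j-1}$ that take $\alpha_j$ to distinct points. The product $w=s_m\dotsm s_1\in A^{4n}$ takes $\alpha_j$ to $\alpha_j^{s_j\dotsm s_1}$. So the tuple $(\alpha_1,\dotsc,\alpha_m)^w$ determines $s_1,s_2,\dotsc,s_m$ in turn, and we obtain at least $(0.9n)^m$ distinct tuples. There are at most $n^m/m!$ subsets of $\Omega$ of size $m$, so at least $0.9^mm!$ of the products $w$ give the same set $\Sigma^w$. Fix one of them, $w_0$. The corresponding elements $ww_0^{-1}$ lie in $U$ and have distinct restrictions to $\Sigma$. This proves (\ref{eq:rich}).

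\subsection{Descent}

Let $G$ be the transitive group that $H$ induces on $O$. Suppose that $|O|\leq e^{-1/10}n$, or that $G$ is neither $\Alt(O)$ nor $\Sym(O)$. Then $G$ is a group of the kind allowed in (\ref{eq:descent}). Put $D=\diam G\geq1$.

We show that $U^{2D+1}$ contains a small element, by an argument credited to Bradford in \cite[\S 5.2]{Hel18}. If $U^D=H$, this follows from Proposition \ref{prop:wielandt}, which applies by (\ref{eq:m}) and (\ref{eq:rich}). Otherwise there is some $u\in U^{D+1}\setminus U^D$. By the definition of $D$, some $u'\in U^D$ agrees with $u$ on $O$. Then $u'u^{-1}$ is non-trivial and fixes $O$ pointwise, so it is small.

Since $U^{2D+1}\subset A^{24nD}$, Lemma \ref{lem:small} gives
\[\diam\Gamma(\langle A\rangle,A)\leq24n^{12}D\leq n^{13}\diam G.\]
Thus (\ref{eq:descent}) holds.

\subsection{Growth}

We are left with the case in which $|O|>e^{-1/10}n$ and $G\geq\Alt(O)$.

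We first find short words in $F_m$ that generate a group $2$-transitive on $O$. The subgroups $N_j=\langle U^{2j+1}\cap F_m\rangle$ of $H$ increase with $j\geq0$, and $u^{-1}N_ju\leq N_{j+1}$ for all $u\in U$. As $|H|<2^{n^2}$, we have $N_j=N_{j+1}$ for some $j<n^2$. This $N_j$ is normal in $H$. It moves $\alpha_k$, by (\ref{eq:chain}), so it induces on $O$ a non-trivial normal subgroup of $G$, which must contain $\Alt(O)$. Hence the symmetric set
\[S=U^{2j+1}\cap F_m\subset A^{16n^3}\]
generates a group that is $2$-transitive on $O$. Note that $B\subset S$ and $S^{n^8}\subset X_m$.

We now bound $|X_m|$ from above. Lemma \ref{lem:split} and (\ref{eq:count}) give
\[|B|^{1+1/r}\leq|X_m|\leq nK|B|,\]
and so
\begin{equation}\label{eq:upper}
\log|B|\leq r\kappa,\qquad\log|X_m|\leq(r+1)\kappa.
\end{equation}

To bound $|X_m|$ from below, take $h_1,\dotsc,h_d\in S^{n^7}$ as in Proposition \ref{prop:few}, and define a map on $U$ by
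\[u\mapsto(\alpha_k^u,\ u^{-1}h_1u,\dotsc,u^{-1}h_du).\]
Each $u^{-1}h_iu$ fixes $\Sigma$ pointwise and has length at most $16n^{10}+16n$, so it lies in $X_m$. If $u$ and $u'$ have the same image, then $u'u^{-1}$ fixes $\alpha_k$ and commutes with every $h_i$. Since $\langle h_1,\dotsc,h_d\rangle$ is transitive on $O$, the element $u'u^{-1}$ fixes $O$ pointwise. By (\ref{eq:nosmall}), it is trivial. The map is therefore injective, and (\ref{eq:rich}) gives
\begin{equation}\label{eq:lower}
0.9^mm!\leq|U|\leq n|X_m|^d.
\end{equation}

Comparing (\ref{eq:upper}) with (\ref{eq:lower}), and using $m\geq L^{1/3}$, we obtain
\[m\log L\ll m\log m\ll\log n+d(r+1)\kappa\ll\kappa\log n\log\log n.\]
Finally, by (\ref{eq:count}), (\ref{eq:upper}) and $\log L\leq2\log n$,
\[L\leq(m+1)\log n+r\kappa\ll\kappa\,\frac{(\log n)^2\log\log n}{\log L}.\]
This is (\ref{eq:goal}), and the proof of Theorem \ref{thm:main} is complete.\qed

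\end{document}
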